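# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR LOCAL PARTIAL-LIKELIHOOD ESTIMATORS

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the limit theorem of Fan, Lin and Zhou for the Cox model with varying coefficients. The local partial likelihood is expanded once, around the true hazard, and all higher-order errors are bounded by a single weighted third moment. Existence, consistency, bias and limiting distribution of the estimator follow together. Unbounded and time-dependent covariates are allowed, and no law of large numbers uniform in time is needed. A moment condition that is implicit in the original proof is stated in a weaker form, and an example shows that it cannot simply be omitted.

**1. Introduction.** A flexible way to let the effect of covariates $\mathbf Z$ on a lifetime change with an exposure variable $W$ is the hazard model

$$\lambda(t)=\lambda_0(t)\exp\{\boldsymbol\beta(W)^T\mathbf Z(t)+g(W)\}.\tag{1.1}$$

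Building on Fan, Gijbels and King [6], Fan, Lin and Zhou [8] estimated $\boldsymbol\beta(\cdot)$ and $g'(\cdot)$ by a local linear partial likelihood. Their main result, Theorem 2 of [8], is the joint asymptotic normality of the estimators, with explicit bias and variance.

The proof in [8] follows the scheme of Andersen and Gill [2]. It first obtains consistency from the limit of the criterion. It then expands the score to find its bias and distribution, and finally controls the Hessian at a random point. These stages rest on laws of large numbers that are uniform in time and hold over a neighborhood of the parameter. Later work on local partial likelihood also proceeds through consistency and the score; see, for example, [4] and [5].

In this paper we replace the three stages by one expansion. It rests on three observations.

- If the risk sets are weighted by the *true* hazard, the linear term is exactly a martingale.
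- If the parameter is centered at the asserted bias, the approximation error is asymptotically orthogonal to the local covariates. It then drops out of the maximization.
- The Taylor remainder of the logarithm is bounded by a risk-set *average*. On integration against the intensity, the denominator of this average cancels. What remains is one sum, which also supplies the Lindeberg condition.

The closest earlier argument is that of Hjort and Pollard [9] for the parametric Cox model. We take from them the use of concavity to avoid a separate consistency proof, and the use of dominated convergence in time. Fan, Heckman and Wand [7] used a quadratic approximation of this kind for local quasi-likelihood. Remainder bounds in the style of [3, 9, 10] involve a maximum over the covariates, which need not be small under the conditions of [8]. Lemma A.1 below substitutes an average for that maximum. The division into two cases in Lemma A.3 goes back to [2].

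One point about the hypotheses should be made at the outset. Conditions A.1–A.8 of [8] do not say how the law of $\mathbf Z$ varies with $W$, and by themselves they do not imply the theorem. The proof in [8] also uses continuity of conditional exponential moments, through the hypothesis of its Lemma A.1. We use only a consequence of that assumption, called Condition C, which concerns second moments.

Section 2 defines the estimator and states the theorem. Section 3 examines the conditions. The whole proof of the theorem is in Appendix A, and Appendix B proves the proposition of Section 3.

**2. Partial-likelihood estimation.** We observe independent copies $(X_i,\Delta_i,\mathbf Z_i(\cdot),W_i)$, $i=1,\dots,n$, of a follow-up time, a failure indicator, a $p$-dimensional covariate process and an exposure with density $f$. Put $N_i(t)=I(X_i\le t,\Delta_i=1)$, $Y_i(t)=I(X_i\ge t)$ and

$$\boldsymbol\theta=(\boldsymbol\beta^T,g)^T,\qquad \tilde{\mathbf Z}_i=(\mathbf Z_i^T,1)^T,\qquad r_i(t)=Y_i(t)\exp\{\boldsymbol\theta(W_i)^T\tilde{\mathbf Z}_i(t)\}.$$

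As in [8], the model means that the processes $M_i(t)=N_i(t)-\int_0^t r_i\,d\Lambda_0$, with $d\Lambda_0=\lambda_0\,dt$, are martingales for a filtration to which the covariates are adapted. No two of the $N_i$ jump together.

2.1. *Local partial likelihood.* Fix a point $w_0$, a time $\tau$, a kernel $K$ and a bandwidth $h=h_n$. Let $K_h=K(\cdot/h)/h$ and $\mathbf X_i^*=(\mathbf Z_i^T,(W_i-w_0)\tilde{\mathbf Z}_i^T)^T$. The estimator $\hat{\boldsymbol\xi}$ of $\boldsymbol\xi_0=(\boldsymbol\beta(w_0)^T,\boldsymbol\beta'(w_0)^T,g'(w_0))^T$ maximizes

$$\ell_n(\boldsymbol\xi)=\frac1n\sum_{i=1}^n\int_0^\tau K_h(W_i-w_0)\Big[\boldsymbol\xi^T\mathbf X_i^*-\log\sum_{j=1}^nK_h(W_j-w_0)Y_je^{\boldsymbol\xi^T\mathbf X_j^*}\Big]dN_i.\tag{2.1}$$

This function is concave, because the logarithm of a sum of exponentials is convex.

2.2. *Asymptotic normality.* Let $\mu_2=\int v^2K(v)\,dv$, $\nu_j=\int v^jK^2(v)\,dv$ and $\mathbf H=\operatorname{diag}(\mathbf I_p,h\mathbf I_{p+1})$. With $\mathbf x^{\otimes2}=\mathbf x\mathbf x^T$, define

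$$\mathbf a(t,w)=f(w)E\{r(t)\tilde{\mathbf Z}(t)^{\otimes2}\mid W=w\},\qquad \mathbf a(t)=\mathbf a(t,w_0)=\begin{pmatrix}\mathbf a_2(t)&\mathbf a_1(t)\\ \mathbf a_1(t)^T&a_0(t)\end{pmatrix}.$$

The three blocks are the functions of the same names in [8]. Reading $0/0$ as $0$, set

$$\boldsymbol\Gamma^{-1}=\int_0^\tau(\mathbf a_2-\mathbf a_1^{\otimes2}/a_0)\,d\Lambda_0,\qquad \mathbf Q^{-1}=\int_0^\tau\mathbf a\,d\Lambda_0 .$$

THEOREM 1 (Theorem 2 of [8]). *Let Conditions* A *and* C *of Appendix* A *hold. Then* (2.1) *has a maximizer with probability tending to* 1, *and any measurable choice $\hat{\boldsymbol\xi}$ of maximizer satisfies*

$$\sqrt{nh}\,\{\mathbf H(\hat{\boldsymbol\xi}-\boldsymbol\xi_0)-\mathbf b_n\}\xrightarrow{\mathcal L}N(\mathbf 0,\boldsymbol\Sigma),$$

*where*

$$\mathbf b_n=\tfrac12h^2\mu_2\begin{pmatrix}\boldsymbol\beta''(w_0)\\ \mathbf 0_{p+1}\end{pmatrix},\qquad \boldsymbol\Sigma=\begin{pmatrix}\nu_0\boldsymbol\Gamma&\mathbf 0\\ \mathbf 0&\mu_2^{-2}\nu_2\mathbf Q\end{pmatrix}.$$

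The vector $\mathbf b_n$ is written $\frac12h^2\mathbf e_p\boldsymbol\xi_0''(w_0)\mu_2$ in [8]. Our $\mathbf Q$ is the inverse matrix reached at the end of the proof there; the block formula printed before that theorem has $\mathbf a_1^T$ for $\mathbf a_1\mathbf a_1^T$ in two places. The theorem implies the pointwise consistency $\mathbf H(\hat{\boldsymbol\xi}-\boldsymbol\xi_0)\xrightarrow{P}0$, and also the marginal limits and asymptotic independence in Corollary 1 of [8].

**3. Issues related to the regularity conditions.** Nothing in this section is needed for the proof of Theorem 1.

3.1. *Need for a moment condition.* Take $p=1$, $\boldsymbol\theta\equiv0$, $\lambda_0\equiv1$, $w_0=0$ and no censoring. Let $W$ and $\varepsilon$ be independent and uniform on $[-1,1]$, let $K$ be their common density, and put $Z=\varepsilon\sigma(W)$ with $\sigma(w)=1+I(w>0)$. Condition A holds for every bandwidth satisfying A.5.

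The proof in Appendix A applies to this example once the limit in (A.3) is computed separately for $v<0$ and $v>0$. Here $B_i=0$, and $\boldsymbol\Pi=\mathbf A/2$ because $K^2=K/2$. The matrix $\mathbf A$ is block diagonal, with leading block proportional to

$$\int\sigma^2(v)\begin{pmatrix}1&v\\ v&v^2\end{pmatrix}K(v)\,dv=\begin{pmatrix}5/2&3/4\\ 3/4&5/6\end{pmatrix}.$$

The limiting covariance $\mathbf A^{-1}/2$ therefore makes the estimators of $\beta(0)$ and $\beta'(0)$ correlated, contrary to the form of $\boldsymbol\Sigma$. Thus Condition A alone is not sufficient.

3.2. *Verification of Condition* C. Consider the conditional moments

$$\mathbf F(t,\mathbf b,w)=E\{Y(t)e^{\mathbf b^T\mathbf Z(t)}\tilde{\mathbf Z}(t)^{\otimes2}\mid W=w\}.$$

The argument in [8] takes these to be finite and continuous at $w_0$, uniformly in $t$, for $\mathbf b$ near $\boldsymbol\beta(w_0)$. This occurs when its Lemma A.1 is used to obtain its Lemma A.4. A continuity assumption of the same kind is listed explicitly as condition (vi) in [4].

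PROPOSITION 1. *Assume Conditions* A.1–A.6 *and* A.8.

(a) *Suppose that $\mathbf F$ is bounded for $t\le\tau$ and $(\mathbf b,w)$ near $(\boldsymbol\beta(w_0),w_0)$, and that $\mathbf F(t,\boldsymbol\beta(w_0),\cdot)$ is continuous at $w_0$ for each $t$. Then Condition* C *holds. Moreover, Theorem* 1 *is then valid without Condition* A.7.

(b) *Suppose that $\int_J\int_0^\tau\operatorname{tr}\mathbf a(t,w)\,d\Lambda_0(t)\,dw<\infty$ for an open interval $J$. Then, for $w_0\in J$ outside a Lebesgue null set, Theorem* 1 *is valid under Condition* A *alone.*

By part (a), Theorem 1 assumes no more than the original proof does.

3.3. *Time-dependent exposure.* The exposure may also be a predictable process $W(t)$ whose marginal densities $f_t$ are bounded near $w_0$, uniformly in $t$. One then uses $W(t)$ and $f_t$ in the definition of $\mathbf a(t,w)$ and in Condition C, and reads $V_i$ and $k_i$ below at time $t$. The proof is unchanged, since every expectation computed in it involves a single time point.

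## APPENDIX A: PROOFS

**A.1. Notation and conditions.** We write $|\cdot|$ for the Euclidean norm of a vector or matrix. Condition A is numbered as in [8].

CONDITION A.

1. $K$ is a symmetric probability density, bounded and compactly supported.
2. $\boldsymbol\theta$ is twice continuously differentiable near $w_0$.
3. $f$ is positive and continuous at $w_0$.
4. $\mathbf Z$ has continuous paths, and the functions $w\mapsto P(X\ge t\mid\mathbf Z(t)=\mathbf z,W=w)$ are equicontinuous at $w_0$.
5. $nh\to\infty$ and $nh^5=O(1)$.
6. $\Lambda_0(\tau)<\infty$.
7. For some $\delta>0$,
$$\max_{i\le n}\sup_{t\le\tau}|\mathbf Z_i(t)|Y_i(t)I\{\boldsymbol\beta(w_0)^T\mathbf Z_i(t)>-\delta|\mathbf Z_i(t)|\}=o_p(\sqrt{nh}).$$
8. The integrals defining $\boldsymbol\Gamma^{-1}$ and $\mathbf Q^{-1}$ are finite and nonsingular, and hence positive definite.

CONDITION C.

1. $\int_0^\tau|\mathbf a(t,w)-\mathbf a(t)|\,d\Lambda_0(t)\to0$ as $w\to w_0$.
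2. $\lim_{L\to\infty}\limsup_{w\to w_0}e_L(w)=0$, where
$$e_L(w)=f(w)\int_0^\tau E\{r(t)|\tilde{\mathbf Z}(t)|^2I(|\tilde{\mathbf Z}(t)|>L)\mid W=w\}\,d\Lambda_0(t).$$

The equicontinuity in Condition A.4 will not be used, and $a_0(t)$ is allowed to vanish.

Put $m=nh$, $V_i=(W_i-w_0)/h$, $k_i=K(V_i)$ and

$$\mathbf U_i=\mathbf H^{-1}\mathbf X_i^*=(\mathbf Z_i^T,V_i\tilde{\mathbf Z}_i^T)^T,\qquad D_i=\tfrac12(V_i^2-\mu_2)\,\boldsymbol\theta''(w_0)^T\tilde{\mathbf Z}_i .$$

Only subjects with $k_i>0$ matter. Bounds below refer to these subjects and to large $n$, and $C$ is a generic constant. For instance, $|\mathbf U_i|+|D_i|\le C|\tilde{\mathbf Z}_i|$. By Conditions A.1 and A.3, $Ek_i=O(h)$.

For an array $x=(x_i(t))$ of processes, define

$$\bar x(t)=\frac{\sum_ik_ir_ix_i}{\sum_ik_ir_i},\qquad \mathbb P_nx=\frac1m\sum_i\int_0^\tau k_ir_ix_i\,d\Lambda_0,\qquad \mathbb G_nx=\frac1{\sqrt m}\sum_i\int_0^\tau k_ix_i\,dM_i .$$

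Times at which $\sum_ik_ir_i=0$ contribute to none of our integrals, and all centered quantities are set to zero there. Directly from the definitions,

$$\mathbb P_n\bar x=\mathbb P_nx,\qquad \sum_i\int_0^\tau k_ix_i\,dN_i=m\,\mathbb P_nx+\sqrt m\,\mathbb G_nx.\tag{A.1}$$

Two standard results will be used.

*Martingale limits* (Lenglart's inequality and Rebolledo's theorem; [1], Section II.5). For predictable, locally bounded $x$, the martingale with terminal value $\mathbb G_nx$ has predictable variation $\mathbb P_n(kx^{\otimes2})$. If this tends to $0$ in probability, so does $\mathbb G_nx$. If it tends in probability to a constant matrix $\boldsymbol\Pi$, and $\mathbb P_n\{k|x|^2I(k|x|>\epsilon\sqrt m)\}\xrightarrow{P}0$ for every $\epsilon>0$, then $\mathbb G_nx\xrightarrow{\mathcal L}N(\mathbf 0,\boldsymbol\Pi)$. Since $K$ is bounded, the last condition follows from $m^{-1/2}\mathbb P_n|x|^3\xrightarrow{P}0$.

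*Convexity lemma* ([2], Theorem II.1; [11]). If random convex functions on $\mathbb R^d$ converge in probability at every point to a nonrandom function, then they converge in probability uniformly on compact sets.

**A.2. Proof of the main result.** The first lemma is an elementary inequality.

LEMMA A.1. *Let $\phi$ be a random variable with finitely many values. Put $\psi=\log Ee^\phi-E\phi$ and $T=E(|\phi|^3e^{2|\phi|})$. Then*

$$|\psi-\tfrac12\operatorname{var}\phi|\le\tfrac43T\qquad\text{and}\qquad\psi^2\le T.$$

PROOF. For $0\le u\le1$, let $\kappa(u)=\log Ee^{u\phi}$, and let $E_u$ be expectation under the law with density $e^{u\phi-\kappa(u)}$. Jensen's inequality gives $1/Ee^{u\phi}\le Ee^{-u\phi}\le Ee^{|\phi|}$. Increasing functions of $|\phi|$ are nonnegatively correlated, so

$$E_u|\phi|^3\le E(|\phi|^3e^{|\phi|})\,Ee^{|\phi|}\le T.$$

Now $\kappa'$, $\kappa''$ and $\kappa'''$ are the mean, variance and third central moment of $\phi$ under $E_u$. Hence $|\kappa'|\le T^{1/3}$, $0\le\kappa''\le T^{2/3}$ and $|\kappa'''|\le8T$. Apply Taylor's theorem to $\psi=\kappa(1)-\kappa(0)-\kappa'(0)$. At third order it gives the first claim. At first and second order it gives $\psi\le2T^{1/3}$ and $0\le\psi\le\frac12T^{2/3}$, whose product is the second claim. □

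From now on Conditions A and C are in force. Let

$$\mathbf A=\operatorname{diag}(\boldsymbol\Gamma^{-1},\mu_2\mathbf Q^{-1}),\qquad\boldsymbol\Pi=\operatorname{diag}(\nu_0\boldsymbol\Gamma^{-1},\nu_2\mathbf Q^{-1}).$$

LEMMA A.2. *We have $\mathbb P_n|\tilde{\mathbf Z}|^2=O_p(1)$ and, in probability,*

$$\mathbb P_n(\mathbf U-\bar{\mathbf U})^{\otimes2}\to\mathbf A,\qquad\mathbb P_n\{k(\mathbf U-\bar{\mathbf U})^{\otimes2}\}\to\boldsymbol\Pi,\qquad\mathbb P_n\{(\mathbf U-\bar{\mathbf U})D\}\to\mathbf 0.\tag{A.2}$$

PROOF. For a measurable function $q$ that is bounded on the support of $K$, we claim that

$$\mathbf S_q(t):=\frac1m\sum_ik_iq(V_i)r_i(t)\tilde{\mathbf Z}_i(t)^{\otimes2}\longrightarrow\mathbf a(t)\int qK\qquad\text{in }L^1(P\times\Lambda_0).\tag{A.3}$$

The mean $E\mathbf S_q(t)=\int q(v)K(v)\mathbf a(t,w_0+hv)\,dv$ has this limit by Condition C.1. Split the sum according to whether $|\tilde{\mathbf Z}_i(t)|\le L$. The first part has independent terms bounded by $C_Lk_i/m$, so its entries have variance $O(1/m)$ for each fixed $L$, uniformly in $t$. The second part has $L^1$ norm at most $C\int K(v)e_L(w_0+hv)\,dv$. Letting $n\to\infty$ and then $L\to\infty$ proves (A.3), by Condition C.2. Taking $q=1$ and the trace gives $\mathbb P_n|\tilde{\mathbf Z}|^2=O_p(1)$.

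On the set where $a_0(t)>0$, (A.3) shows that $\bar{\mathbf U}\to(\mathbf a_1^T/a_0,\mathbf 0^T)^T$ in $P\times\Lambda_0$-measure. Multiplying out and using (A.3) again, we get in the same sense, for $j=1,2$,

$$\frac1m\sum_ik_i^jr_i(\mathbf U_i-\bar{\mathbf U})^{\otimes2}\to\operatorname{diag}\Big\{\Big(\mathbf a_2-\frac{\mathbf a_1^{\otimes2}}{a_0}\Big)\int K^j,\ \mathbf a\int v^2K^j\Big\},\qquad\frac1m\sum_ik_ir_i(\mathbf U_i-\bar{\mathbf U})D_i\to\mathbf 0.$$

The zeros come from $\int vK^j=\int(v^2-\mu_2)K=\int v(v^2-\mu_2)K=0$.

Since $|\bar{\mathbf U}|^2\le\overline{|\mathbf U|^2}$, these sums are bounded in norm by $C\operatorname{tr}\mathbf S_1(t)$. By (A.3), this bound is uniformly integrable. It also tends to $0$ in measure on the set where $a_0(t)=0$, because $\mathbf a(t)=\mathbf 0$ there. The displayed limits therefore hold in $L^1(P\times\Lambda_0)$, by Vitali's theorem. Integration over $t$ gives (A.2). □

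LEMMA A.3. *For every $c>0$,*

$$T_n(c):=m^{-1/2}\,\mathbb P_n\{|\tilde{\mathbf Z}|^3\exp(c|\tilde{\mathbf Z}|/\sqrt m)\}\xrightarrow{P}0 .$$

PROOF. Consider first the pairs $(i,t)$ with $\boldsymbol\beta(w_0)^T\mathbf Z_i(t)\le-\delta|\mathbf Z_i(t)|$. Since $|\boldsymbol\theta(W_i)-\boldsymbol\theta(w_0)|\le Ch$, they satisfy

$$r_i|\tilde{\mathbf Z}_i|^3\exp(c|\tilde{\mathbf Z}_i|/\sqrt m)\le C|\tilde{\mathbf Z}_i|^3e^{-\delta|\mathbf Z_i|/2}\le C.$$

Their contribution is thus at most $Cm^{-3/2}\sum_i\int_0^\tau k_i\,d\Lambda_0=O_p(m^{-1/2})$. By Condition A.7, all other pairs with $Y_i(t)=1$ satisfy $|\tilde{\mathbf Z}_i(t)|/\sqrt m\le\epsilon_n$ for a common $\epsilon_n=o_p(1)$. They contribute at most $\epsilon_ne^{c\epsilon_n}\mathbb P_n|\tilde{\mathbf Z}|^2=o_p(1)$. □

PROOF OF THEOREM 1. Write $\boldsymbol\xi=\boldsymbol\xi_0+\mathbf H^{-1}(\mathbf b_n+\mathbf s/\sqrt m)$ and $L_n(\mathbf s)=m\,\ell_n(\boldsymbol\xi)$. We must show that the maximizers of $L_n$ converge in law to $N(\mathbf 0,\boldsymbol\Sigma)$.

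(a) *An exact decomposition.* Fix $\mathbf s$ and put

$$B_i=\sqrt m\,\{\boldsymbol\theta(W_i)-\boldsymbol\theta(w_0)-hV_i\boldsymbol\theta'(w_0)-\tfrac12h^2\mu_2\boldsymbol\theta''(w_0)\}^T\tilde{\mathbf Z}_i,\qquad\phi_i=\frac{\mathbf s^T\mathbf U_i-B_i}{\sqrt m}.$$

Then

$$\boldsymbol\xi^T\mathbf X_i^*=\boldsymbol\theta(W_i)^T\tilde{\mathbf Z}_i+\phi_i-\{g(w_0)+\tfrac12h^2\mu_2g''(w_0)\},$$

and the constant in braces cancels from (2.1). Let $\psi=\log\overline{e^\phi}-\bar\phi$, and let $c_n$ stand for any random variable that does not depend on $\mathbf s$. By (A.1),

$$\begin{aligned}L_n(\mathbf s)&=c_n+\sum_i\int_0^\tau k_i(\phi_i-\bar\phi-\psi)\,dN_i\\&=c_n+\mathbf s^T\mathbf G_n-\sqrt m\,\mathbb G_n\psi-m\,\mathbb P_n\psi,\end{aligned}\tag{A.4}$$

where $\mathbf G_n=\mathbb G_n(\mathbf U-\bar{\mathbf U})$. The term $\mathbb G_n(B-\bar B)$ has been absorbed into $c_n$.

(b) *The quadratic approximation.* By Taylor's theorem and Condition A.2, uniformly in $i$ and $t$,

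$$B_i=\sqrt{nh^5}\,\{D_i+o(1)|\tilde{\mathbf Z}_i|\}.\tag{A.5}$$

As $nh^5$ is bounded, $|\phi_i|\le C|\tilde{\mathbf Z}_i|/\sqrt m$, where $C$ depends on $\mathbf s$. Apply Lemma A.1 at each time $t$, with probabilities proportional to $k_ir_i(t)$. The first identity in (A.1) then gives

$$m\,\big|\mathbb P_n\psi-\tfrac12\mathbb P_n(\phi-\bar\phi)^2\big|+m\,\mathbb P_n(k\psi^2)\le Cm\,\mathbb P_n(|\phi|^3e^{2|\phi|})\le C\,T_n(C)\xrightarrow{P}0 .$$

The second term on the left is the predictable variation of $\sqrt m\,\mathbb G_n\psi$, so $\sqrt m\,\mathbb G_n\psi=o_p(1)$. Moreover,

$$m\,\mathbb P_n(\phi-\bar\phi)^2=\mathbf s^T\mathbb P_n(\mathbf U-\bar{\mathbf U})^{\otimes2}\mathbf s-2\mathbf s^T\mathbb P_n\{(\mathbf U-\bar{\mathbf U})B\}+\mathbb P_n(B-\bar B)^2 .$$

The last term does not depend on $\mathbf s$. The middle term is $o_p(1)$ by (A.5), Lemma A.2 and the Cauchy–Schwarz inequality. The first term tends to $\mathbf s^T\mathbf A\mathbf s$. Hence, for each fixed $\mathbf s$,

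$$L_n(\mathbf s)=c_n+\mathbf s^T\mathbf G_n-\tfrac12\mathbf s^T\mathbf A\mathbf s+o_p(1).\tag{A.6}$$

(c) *The limit.* The predictable variation of $\mathbf G_n$ tends to $\boldsymbol\Pi$ by Lemma A.2. Also,

$$m^{-1/2}\mathbb P_n|\mathbf U-\bar{\mathbf U}|^3\le8m^{-1/2}\mathbb P_n|\mathbf U|^3\le C\,T_n(1)\xrightarrow{P}0.$$

Thus $\mathbf G_n\xrightarrow{\mathcal L}N(\mathbf 0,\boldsymbol\Pi)$.

By the convexity lemma, applied to $c_n+\mathbf s^T\mathbf G_n-L_n(\mathbf s)$, the error in (A.6) is uniformly small on compact sets. Since $\mathbf A^{-1}\mathbf G_n=O_p(1)$, it is also uniformly small on the ball of any fixed radius $\epsilon$ about $\mathbf A^{-1}\mathbf G_n$. On the boundary of this ball, the quadratic in (A.6) lies at least $\frac12\lambda_{\min}(\mathbf A)\epsilon^2$ below its value at the center. So, with probability tending to 1, the concave function $L_n$ attains its maximum and does so only inside the ball. Every maximizer is therefore $\mathbf A^{-1}\mathbf G_n+o_p(1)$, and the theorem follows from $\mathbf A^{-1}\boldsymbol\Pi\mathbf A^{-1}=\boldsymbol\Sigma$. □

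## APPENDIX B

PROOF OF PROPOSITION 1. (a) We have $e^{2\epsilon|\mathbf z|}\le\sum_{\boldsymbol\sigma\in\{-1,1\}^p}e^{2\epsilon\boldsymbol\sigma^T\mathbf z}$. Hence the bound on $\mathbf F$ gives, for some $\epsilon>0$, all $t\le\tau$ and all $w$ near $w_0$,

$$E\{Y(t)|\tilde{\mathbf Z}(t)|^2e^{\boldsymbol\beta(w_0)^T\mathbf Z(t)+2\epsilon|\mathbf Z(t)|}\mid W=w\}\le C.$$

When $|\boldsymbol\beta(w)-\boldsymbol\beta(w_0)|\le\epsilon$, it follows that

$$E\{r(t)|\tilde{\mathbf Z}(t)|^2e^{\epsilon|\mathbf Z(t)|}\mid W=w\}\le C,\qquad|\mathbf F(t,\boldsymbol\beta(w),w)-\mathbf F(t,\boldsymbol\beta(w_0),w)|\le C|\boldsymbol\beta(w)-\boldsymbol\beta(w_0)|.$$

The first bound gives Condition C.2. It also gives $ET_n(c)=O(m^{-1/2})$, which proves Lemma A.3, the only place where Condition A.7 was used. By the second bound and the hypotheses, $\mathbf a(t,w)=f(w)e^{g(w)}\mathbf F(t,\boldsymbol\beta(w),w)$ is bounded and is continuous at $w_0$ for each $t$. Dominated convergence yields Condition C.1.

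(b) Condition C was used only to prove (A.3), and only after averaging over $w=w_0+hv$ against $K(v)\,dv$. Apply Lebesgue's differentiation theorem to the integrable $L^1(\Lambda_0)$-valued function $w\mapsto\mathbf a(\cdot,w)$, and to each of the functions $e_L$, $L=1,2,\dots$. For almost every $w_0\in J$, the average of the integral in Condition C.1 tends to $0$, and the average of each $e_L$ tends to $e_L(w_0)$. Finally, $e_L(w_0)\to0$ as $L\to\infty$, since $\int_0^\tau\operatorname{tr}\mathbf a(t)\,d\Lambda_0(t)<\infty$. Thus (A.3) holds at such points. □
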